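\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Finite-Memory Analysis of Nonequilibrium Paths Yields Free Energies at Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exponential work averages typically require a number of paths that grows exponentially with the dissipation. Reanalyzing the paths with a model of their density lowers the dissipation, but any persistent error in the model still accumulates. Here, we replace the exponential average by a product of ratios of averages over overlapping time windows. The estimator uses only the work recorded as a function of time. For a protocol lasting $J$ relaxation times, we prove that it attains accuracy $\epsilon$ with $J^{1+\kappa}\epsilon^{-2-\kappa}$ paths, up to a logarithmic factor, where $\kappa$ measures the dissipation in one relaxation time. The bound holds for Brownian dynamics with confining, possibly nonconvex, potentials in any dimension and at any speed. It also applies to escorted and postprocessed work. Under our general conditions, no estimator based on forward work traces can improve either exponent. No estimator based on total work values has polynomial cost, even with bidirectional data.
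\end{abstract}

\maketitle

\section{Introduction}

Nonequilibrium work theorems \cite{Jarzynski1997,Crooks2000} allow a free energy difference, $F_\Lambda$, to be measured by repeatedly driving a system with a protocol $\Lambda$. Their weakness is statistical. The exponential average in Jarzynski's equality is controlled by rare paths, and the sample size needed to observe them typically grows exponentially with the dissipated work. \cite{Jarzynski2006,Chatterjee2018} Cumulant expansions, \cite{Hummer2001} bias corrections, \cite{Palassini2011} and bidirectional estimators \cite{Bennett1976,Crooks2000} all seek to extract more from the same total work values.

Other remedies change how the paths are generated. The process may be slowed, \cite{Guo2026,Patel2026} escorted by a designed or learned flow, \cite{VJ2008,VJ2011,Vargas2024,He2025} or interrupted to resample an ensemble of copies. \cite{DelMoral2006,Syed2024} None of these can be applied to paths that have already been collected.

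Minh showed that existing paths can be analyzed with a second protocol, chosen to reduce the lag between the nonequilibrium and equilibrium densities. \cite{Minh2009} Minh and Vaikuntanathan recast this idea in a Feynman-Kac formalism. \cite{MV2011} Score-based reweighting \cite{Doucet2022} and the virtual escorting of Lee and Jarzynski \cite{Lee2026} extend it to arbitrary models of the density. These methods can reach zero variance when the model is exact and the process ends in equilibrium. However, they require complete configurations, and they still take a single exponential average of a work that accumulates the model error over the whole path. Manikandan and Volpe avoid exponential averages by learning the entropy production, which gives only a bound on $F_\Lambda$ when some coordinates are hidden. \cite{Manikandan2026}

Here, we leave the lag in place and arrange for it to cancel. Each increment of the free energy is estimated from the ratio of two exponential averages, taken over time windows that begin together and end one segment apart. The lag at the common starting time affects both averages almost equally once the windows are several relaxation times long. The required window grows only logarithmically with the length of the protocol, so the cost becomes polynomial.

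Weights with a finite memory have been used in other settings. They are familiar in quantum Monte Carlo. \cite{Hetherington1984,Umrigar1993} The closest mathematical precedent is the work of Hu and Wager on evaluating policies in partially observed decision processes, \cite{Hu2023} where truncated importance weights attain an optimal polynomial rate with an exponent of the same form as ours. Their weights are bounded and have a known normalization. In our problem the weights may be unbounded, their normalization is the unknown, and a lower bound must respect detailed balance. In free energy calculations, Echeverria and Amzel have combined parts of paths generated in stages. \cite{Echeverria2012} Multiplying such segment averages is exact only in special cases, such as equilibration between stages, which is not required here.

To illustrate the gain, consider a Brownian particle dragged by a spring for many relaxation times, dissipating a work $\Sigma$. The variance per path grows as $e^{2\Sigma}$ for Jarzynski's estimator and as $e^{\Sigma/2}$ for the minimal lag estimator of Ref.~\onlinecite{Minh2009}. The present estimator needs of order $\Sigma^{1+\kappa}$ paths, up to logarithms, where $\kappa$ is four times the relative entropy between the lagging and equilibrium densities. If a second particle is attached to the first, even the Feynman-Kac method has exponential variance for every analysis protocol, while our cost remains polynomial.

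Section \ref{sec:formalism} defines the estimator, and Section \ref{sec:analytical} examines these two examples. Section \ref{sec:general} states the general error bound, identifies dynamics that satisfy its conditions, and gives matching lower bounds. Section \ref{sec:discussion} considers implications and limitations. Proofs are in the appendices.

\section{Free Energy Formalism}\label{sec:formalism}

We measure energies in units of $k_BT$. At time $t$, a Markovian system has energy $U_t(x)$, free energy $F_t$, equilibrium density $\pi_t=e^{F_t-U_t}$, and actual density $p_t$. It starts from $p_0=\pi_0$, and we seek $F_\Lambda=F_\tau-F_0$. Let $W_{s,t}$ be the work done between times $s$ and $t$, and define
\begin{equation}
Z_{s,t}=\av{e^{-W_{s,t}}},\qquad R_{s,t}=e^{-W_{s,t}}/Z_{s,t}.
\end{equation}
Jarzynski's equality is $Z_{0,t}=e^{-(F_t-F_0)}$.

We use Crooks' theorem in the following form. \cite{Crooks2000} Suppose that forward paths start from $\pi_s$ at time $s$. Weighting them by $e^{-W_{s,t}+F_t-F_s}$ gives the law of the reverse process, which starts from $\pi_t$ at time $t$ and runs toward earlier times. If $q_{s|t}$ is the density of that process at time $s$, then
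\begin{equation}
\av{e^{-W_{s,t}}\,\big|\,x_s=x}=e^{-(F_t-F_s)}\,\frac{q_{s|t}(x)}{\pi_s(x)},
\qquad
Z_{s,t}=e^{-(F_t-F_s)}\int dx\,\frac{p_s(x)}{\pi_s(x)}\,q_{s|t}(x).
\label{eq:window}
\end{equation}
The last integral is the error made by applying Jarzynski's equality to a window that starts out of equilibrium. It need not be close to one. However, it becomes insensitive to $t$ when $t-s$ is large, because the reverse process forgets where it started.

To use this fact, divide the protocol into $J$ segments at times $0=t_0<\dots<t_J=\tau$. Integer subscripts will refer to these times, so that $W_{i,j}=W_{t_i,t_j}$. Let $\bar Z_{i,j}$ be the sample mean of $e^{-W_{i,j}}$ over $N$ independent paths, with $\bar Z_{j,j}=1$. For an integer memory $m\ge1$, the estimator is
\begin{equation}
\bar F^{(m)}=-\sum_{j=1}^{J}\ln\frac{\bar Z_{j',j}}{\bar Z_{j',j-1}},\qquad j'=\max(0,j-m).
\label{eq:estimator}
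\end{equation}
For $m=1$, it treats every segment as if it began in equilibrium. For $m\ge J$, the sum telescopes to Jarzynski's estimator.

Equation (\ref{eq:estimator}) also accepts generalized work. Consider Brownian dynamics with unit diffusion coefficient,
\begin{equation}
dx_t=[-\nabla U_t(x_t)+u_t(x_t)]\,dt+\sqrt2\,dB_t,
\label{eq:BD}
\end{equation}
where $B_t$ is a Wiener process, and define
\begin{equation}
W_{s,t}=\int_s^t dz\,\omega_z(x_z),\qquad
\omega_t=\partial_tU_t+u_t\cdot\nabla U_t-\nabla\cdot u_t.
\label{eq:work}
\end{equation}
Crooks' theorem then holds with reverse drift $-\nabla U_t-u_t$. \cite{VJ2011,Vargas2024} Ordinary switching has $u=0$, and escorted switching has a physical flow $u$. If the paths are sampled in a potential $U^{\rm s}$, the choice $u=\nabla(U-U^{\rm s})$ gives postprocessing with the analysis potential $U$. \cite{MV2011,Lee2026} In all of these cases, \cite{Lee2026}
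\begin{equation}
\av{W_{0,\tau}}-F_\Lambda=D_{KL}(p_\tau\|\pi_\tau)+\int_0^\tau dt\,\av{|\nabla\ln(p_t/\pi_t)|^2},
\label{eq:diss}
\end{equation}
as follows by differentiating $D_{KL}(p_t\|\pi_t)$ in time. A persistent mismatch between $p_t$ and $\pi_t$ therefore produces a dissipation that grows linearly with $\tau$.

\section{Cases with an Analytical Propagator}\label{sec:analytical}

Two Gaussian models allow a direct comparison with earlier estimators: (i) a particle in a moving spring and (ii) a dimer in a moving spring.

In case (i), $U_t=k(x-vt)^2/2$, $u=0$, and $F_\Lambda=0$. The position has mean $x_T(t)=vt-(v/k)(1-e^{-kt})$ and covariance $e^{-k|t-t'|}/k$. \cite{Mazonka1999} The power $\omega_t=-kv(x_t-vt)$ thus has mean $v^2(1-e^{-kt})$ and covariance $kv^2e^{-k|t-t'|}$. Gaussian integration gives
\begin{align}
-\partial_t\ln Z_{s,t}&=v^2\left[e^{-k(t-s)}-e^{-kt}\right],\label{eq:HObias}\\
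\ln\av{R_{s,t}^2}&=2v^2\left[t-s-\frac{1-e^{-k(t-s)}}{k}\right].\label{eq:HOvar}
\end{align}
Set $\Sigma=v^2\tau$ and $\kappa=2v^2/k$, and use segments of duration $1/k$. The mean dissipation is $\Sigma+O(\kappa)$. By Eq.~(\ref{eq:HObias}), the large-sample bias of $\bar F^{(m)}$ is at most $\Sigma e^{1-m}$. By Eq.~(\ref{eq:HOvar}), each window has $\av{R^2}\le e^{\kappa m}$. A bias of order $\epsilon$ therefore costs a second moment of order $(\Sigma/\epsilon)^\kappa$, compared with $e^{2\Sigma+O(\kappa)}$ for the full path. At long times, $D_{KL}(p_t\|\pi_t)\to v^2/2k=\kappa/4$, so the exponent is set by the lag.

The estimator of Ref.~\onlinecite{Minh2009} uses the analysis protocol $x_T(t)$, its work $W^*$, and the ratio $r$ of path probabilities under the two protocols. Its asymptotic variance is $N^{-1}\av{r^2(e^{-W^*}-1)^2}$. Here $\ln r$ and $W^*=-k\int dt\,\dot x_T(x_t-x_T)$ are jointly Gaussian, and $\av{W^*}=0$. The two drifts differ by $\dot x_T$, so Girsanov's formula gives $I\equiv\Var\ln r=\frac12\int dt\,\dot x_T^2$. The identities $\av{r}=\av{re^{-W^*}}=1$ imply $\Cov(\ln r,W^*)=\frac12\Var W^*$. Hence
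\begin{equation}
\av{r^2(e^{-W^*}-1)^2}=2e^{I}\left(1-e^{-\Var W^*/2}\right),
\end{equation}
where $I=\Sigma/2+O(\kappa)$ and $\Var W^*=2\Sigma+O(\kappa)$. Minimizing the lag reduces the exponent by a factor of four.

The Feynman-Kac method has zero variance in case (i), because $p_t$ is itself an equilibrium density. This fails in case (ii), where
\begin{equation}
U(x_1,x_2;\lambda)=\frac k2(x_1-\lambda)^2+\frac k2(x_2-x_1)^2
\end{equation}
and paths are sampled with $\lambda=vt$. The density $p_t$ has the equilibrium covariance and a mean $\bar x(t)$. For any analysis protocol $\lambda^*(t)$,
\begin{equation}
\partial_{x_2}\ln(p_t/\pi_t)=k(\bar x_2-\bar x_1)=-\dot{\bar x}_2,
\end{equation}
which does not depend on $\lambda^*$. The work in Eq.~(\ref{eq:work}) is Gaussian, so $\ln\av{R_{0,\tau}^2}$ is twice the dissipation. Since $\bar x_2(\tau)=v\tau-O(v/k)$, Eq.~(\ref{eq:diss}) gives
\begin{equation}
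\ln\av{R_{0,\tau}^2}\ge2\int_0^\tau dt\,\dot{\bar x}_2^{\,2}\ge\frac{2\bar x_2(\tau)^2}{\tau}=2v^2\tau-O(v^2/k).
\end{equation}
Every analysis protocol thus leaves a variance exponential in $\tau$. In contrast, Theorems 1 and 2 below apply to the ordinary work of the dimer, with $G=kv$, $C=1$, and $\gamma=k(3-\sqrt5)/2$, and give a polynomial cost.

\section{General Case}\label{sec:general}

The estimator does not use the propagator, and its error can be bounded without one. Let $\mathcal H_l$ denote the work record up to $t_l$. We require constants $\kappa>0$ and $A\ge1$ such that, for all $0\le l\le i<j\le J$,
\begin{align}
\Var R_{i,j}&\le A\left(e^{\kappa(j-i)}-1\right),\tag{C1}\\
\left|\ln\frac{Z_{i,j}}{Z_{i,j-1}}+F_j-F_{j-1}\right|&\le A\kappa\,e^{-(j-i)},\tag{C2}\\
\Var\av{R_{i,j}\,|\,\mathcal H_l}&\le A\left(e^{\kappa}-1\right)e^{-2(i-l)}.\tag{C3}
\end{align}
The first condition limits the growth of the weights. The other two say that a segment lasts at least one relaxation time of the reverse and forward dynamics, respectively. Given such segments and a tolerance $0<\epsilon\le1$, the procedure is:
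\begin{enumerate}
\item Record the cumulative work of each path at $t_0,\dots,t_J$.
\item Choose an integer $m\ge\max\{1,\ln(2A\kappa J/\epsilon)\}$.
\item For each $j$, compute $\bar Z_{j',j}$ and $\bar Z_{j',j-1}$ from the same $N$ paths.
\item Evaluate Eq.~(\ref{eq:estimator}).
\end{enumerate}
This takes $O(NJ)$ operations.

\medskip\noindent\textbf{Theorem 1.} \emph{Under (C1)--(C3), this procedure satisfies}
\begin{equation}
\Pr\left(|\bar F^{(m)}-F_\Lambda|>\epsilon\right)\le\frac{280\,AJm\,(e^{\kappa m}-1)}{N\epsilon^2}.
\label{eq:main}
\end{equation}
\emph{For fixed $A$, $\kappa$, and confidence level, the smallest allowed $m$ therefore requires only $N=O[J^{1+\kappa}\epsilon^{-2-\kappa}\ln(J/\epsilon)]$ paths.}
\medskip

We next derive the three conditions from the dynamics. For Eq.~(\ref{eq:BD}), assume that $U$ and $u$ are smooth and that $\nabla U$ and $u$ have bounded spatial derivatives. The size of these derivatives will not enter the result. Suppose that $|\nabla\omega_t|\le G$, and that both drifts $b_t=-\nabla U_t\pm u_t$ obey
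\begin{equation}
(x-y)\cdot[b_t(x)-b_t(y)]\le-k(|x-y|)\,|x-y|^2.
\label{eq:confine}
\end{equation}
Here $k(\rho)$ is continuous on $[0,\infty)$ and equals a positive constant for large $\rho$. It may be negative at short distances, so barriers and multiple wells are allowed. Define
\begin{equation}
\phi(\rho)=\frac14\int_\rho^\infty ds\;s\,\exp\left[-\frac14\int_\rho^s dz\,z\,k(z)\right],\qquad
\frac1\gamma=\sup\phi,\qquad C=\frac{\sup\phi}{\inf\phi},\qquad\sigma=\frac{C^2G^2}{\gamma^2}.
\label{eq:constants}
\end{equation}
The function $\phi$ is continuous, positive, and eventually constant, so these quantities are finite. When $k(\rho)$ is a constant $k$, we have $\gamma=k$ and $C=1$.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) Under these assumptions, take $t_j=\min(j\Delta,\tau)$ with any $\Delta\ge1/\gamma$. Then (C1)--(C3) hold with $A=1$ and $\kappa=2\sigma\Delta$, in any dimension. The mean dissipation is at most $\sigma\tau$.}

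\emph{(b) Consider any Markov dynamics obeying Crooks' theorem. Suppose that the work in each segment lies in an interval of length $\kappa$. Suppose also that the forward and reverse transition kernels of each segment contract total variation distance by a factor $1/e$, and have densities within a factor $K$ of the equilibrium density at the arrival time. Then (C1)--(C3) hold with $A=\max(1,eK^4/\kappa)$.}
\medskip

Part (b) is intended for finite-state and Monte Carlo dynamics. For part (a), set $\Delta=1/\gamma$ and let $\Sigma=\sigma J\Delta$, which bounds the dissipation. If $\Sigma\ge\epsilon$, Eq.~(\ref{eq:main}) shows that the error exceeds $\epsilon$ with probability at most $\delta$ when
\begin{equation}
m=\left\lceil\ln\frac{4\Sigma}{\epsilon}\right\rceil,\qquad
N\ge560\,\frac{m^2\,\Sigma}{\delta\,\epsilon^2}\left(\frac{4e\Sigma}{\epsilon}\right)^{\kappa},\qquad
\kappa=\frac{2C^2G^2}{\gamma^3}.
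\label{eq:BDcost}
\end{equation}
For case (i) of Section \ref{sec:analytical}, these $\Sigma$ and $\kappa$ agree with the earlier ones, apart from rounding $k\tau$ up to an integer. For escorted or postprocessed work, $G$ measures the residual error of the flow or density model, and it vanishes for an exact one.

Two questions remain: whether the exponent $\kappa$ can be avoided, and whether the time dependence of the work is needed. Fix $\kappa>0$, and consider all systems that obey detailed balance and whose ordinary work satisfies (C1)--(C3) with $A=1$. Call an estimator $\epsilon$-accurate if, for each such system, it lies within $\epsilon$ of $F_\Lambda$ with probability at least $3/4$.

\medskip\noindent\textbf{Theorem 3.} \emph{(a) There are constants $c,J_0>0$, depending only on $\kappa$, with the following property. For $J\ge J_0$ and $e^{-J/2}\le\epsilon\le1$, every $\epsilon$-accurate estimator based on $N$ forward work traces has}
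\begin{equation}
N\ge\frac{c}{\epsilon^{2+\kappa}}\left[\frac{J}{\ln(J/\epsilon)}\right]^{1+\kappa}.
\label{eq:lower}
\end{equation}

\emph{(b) For every positive integer $p$, there is a constant $c>0$, depending on $\kappa$ and $p$, with the following property. For large $J$, every $1$-accurate estimator based on the total works of $N$ forward and $N$ reverse paths has $N\ge cJ^p$.}
\medskip

Part (a) matches Theorem 1 up to a power of $\ln(J/\epsilon)$. Part (b) covers Jarzynski's estimator, its bias corrections, cumulant expansions of any order, and Bennett's acceptance ratio.

\section{Discussion and Conclusion}\label{sec:discussion}

We have determined, up to logarithms, the worst-case number of forward work traces needed to estimate a free energy difference under (C1)--(C3). The cost is exponential only in the dissipation per relaxation time. Since the ordinary work suffices, the method can be applied to force records from pulling experiments in which the molecular coordinates are hidden. When a density model is available, the two approaches can be combined: a better model lowers $G$, and the windows keep its remaining error from compounding.

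The bound also changes how fast a process may be run. Suppose that a fixed sequence of states is traversed in time $\tau$ with $u=0$, so that $\sigma=\mathcal A/\tau^2$ for some constant $\mathcal A$. For a spring moved through a distance $d$, $\mathcal A=d^2$. The standard estimator then achieves a total sampling time $N\tau=O(\mathcal A/\epsilon^2)$ by using slow paths, with $\tau$ of order $\mathcal A$ or longer. \cite{Guo2026,Patel2026} If $\mathcal A\gamma\ge1$, we may instead take
\begin{equation}
m=\lceil\ln(8\mathcal A\gamma/\epsilon)\rceil,\qquad\tau=\sqrt{2m\mathcal A/\gamma}.
\end{equation}
Then $\kappa m=1$, and Eq.~(\ref{eq:main}) gives $N\tau=O(m^2\mathcal A/\epsilon^2)$. Up to logarithms, the total time is unchanged, while the duration of each path grows only as $\sqrt{\mathcal A}$. Sequential Monte Carlo obtains a similar trade by resampling, \cite{Syed2024} whereas here the paths remain independent.

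The results have several limits. There is no gain for protocols shorter than the window, and $\kappa$ is large when a slow barrier is crossed far from equilibrium. The procedure needs an upper bound on the relaxation time, and overestimating it increases $\kappa$ in proportion. Theorem 2(a) requires a Lipschitz power $\omega_t$, which excludes changing the stiffness of an unbounded spring. Theorem 3 uses specially constructed systems, and additional knowledge, such as Gaussian work statistics or an exact density, permits better estimates. Finally, the numerical constants are not optimized, and the estimator has not been tested on simulated or experimental data. Such tests, a data-driven choice of $m$, and a bidirectional version are natural next steps.

\appendix

\section{Error Bound}

These appendices prove Theorems 1, 2, and 3, in that order.

Let $F^{(m)}$ be Eq.~(\ref{eq:estimator}) with exact averages in place of sample means. Summing (C2) over $j$, and noting that the terms with $j'=0$ are exact, gives
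\begin{equation}
|F^{(m)}-F_\Lambda|\le A\kappa Je^{-m}\le\epsilon/2.
\end{equation}

Write $R_j^+=R_{j',j}$, $R_j^-=R_{j',j-1}$, and $V=A(e^{\kappa m}-1)$. Let $\eta_j^\pm$ be the sample mean of $R_j^\pm-1$. Then
\begin{equation}
\bar F^{(m)}-F^{(m)}=-\sum_j\left[\ln(1+\eta_j^+)-\ln(1+\eta_j^-)\right].
\end{equation}
Define
\begin{equation}
S=\sum_j(\eta_j^+-\eta_j^-),\qquad Q=\sum_j\left[(\eta_j^+)^2+(\eta_j^-)^2\right].
\end{equation}
If $Q\le\epsilon/4$, every $|\eta_j^\pm|$ is at most $1/2$. On this range $|\ln(1+\eta)-\eta|\le\eta^2$, so $|\bar F^{(m)}-F^{(m)}|\le|S|+Q$. By (C1), $\av Q\le2JV/N$.

The variable $S$ is the sample mean of $\sum_jY_j$, where $Y_j=R_j^+-R_j^-$ has mean zero and $\av{Y_j^2}\le4V$. The record $\mathcal H_j$ determines $Y_j$. For $n\ge j+m$, the windows in $Y_n$ start at $n-m\ge j$, so (C3) bounds the root mean square of $\av{Y_n|\mathcal H_j}$ by $2\sqrt V\,e^{-(n-j-m)}$. The Cauchy-Schwarz inequality then gives, for all $j$ and $n$,
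\begin{equation}
|\av{Y_jY_n}|\le4V\,e^{-\max(0,\,|n-j|-m)}.
\end{equation}
Consequently,
\begin{equation}
N\av{S^2}\le4JV\left(2m+1+\frac{2}{e-1}\right)\le17\,mJV.
\end{equation}
The error can exceed $\epsilon$ only if $|S|>\epsilon/4$ or $Q>\epsilon/4$. By the inequalities of Chebyshev and Markov, these events have probabilities at most $272\,mJV/(N\epsilon^2)$ and $8JV/(N\epsilon)$. Adding them proves Eq.~(\ref{eq:main}).

\section{Verification of the Conditions}

\subsection{A gradient estimate}

The following estimate uses reflection coupling, \cite{Lindvall1986,Eberle2016} in the controlled form introduced by Conforti. \cite{Conforti2023} We give the argument for the time-dependent drifts needed here.

\medskip\noindent\textbf{Lemma.} \emph{Let $dy_z=b_z(y_z)\,dz+\sqrt2\,dB_z$ and $y_0=x$, where $b$ is globally Lipschitz and obeys Eq.~(\ref{eq:confine}). Let $\Phi[y]=\int_0^Tdz\,w_z(y_z)$, with $|\nabla w_z|\le G_z$ and with $G_z$ and $w_z(0)$ bounded. Then $\ln\av{e^\Phi}_x$ is Lipschitz in $x$, with constant at most $C\int_0^Tdz\,G_ze^{-\gamma z}$.}
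\medskip

To prove this, first take $w$ bounded. The variational formula of Bou\'e and Dupuis \cite{Boue1998} states that
\begin{equation}
\ln\av{e^\Phi}_x=\sup_\alpha\av{\Phi[y^\alpha]-\frac12\int_0^Tdz\,|\alpha_z|^2}.
\label{eq:BoueDupuis}
\end{equation}
Here $\alpha$ ranges over square-integrable progressively measurable controls, and $y^\alpha$ is driven by $dB+\alpha\,dz$ in place of $dB$. The formula remains valid in any filtration for which $B$ is a Wiener process. \cite{Budhiraja2000}

Fix $\alpha$. Start a second copy $\hat y$ at $\hat x$, with the same control and with noise $d\hat B=dB-2n(n\cdot dB)$, where $n$ is the unit vector along $y^\alpha-\hat y$. After the copies meet, set $d\hat B=dB$. The equation for their difference is locally Lipschitz until they meet, so this construction is well defined. By L\'evy's characterization, $\hat B$ is a Wiener process. The control cancels from the distance $\rho=|y^\alpha-\hat y|$, which obeys
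\begin{equation}
d\rho\le-\rho\,k(\rho)\,dz+2\sqrt2\,n\cdot dB
\end{equation}
up to the meeting time.

Let $f(\rho)=\int_0^\rho\phi$. Equation (\ref{eq:constants}) gives $\rho/(C\gamma)\le f\le\rho/\gamma$ and
\begin{equation}
4f''-\rho\,k(\rho)f'=-\rho\le-\gamma f.
\end{equation}
By It\^o's formula, $e^{\gamma z}f(\rho_z)$ is a supermartingale. Hence
\begin{equation}
\av{\rho_z}\le Ce^{-\gamma z}|x-\hat x|.
\label{eq:contract}
\end{equation}
The two copies pay the same control cost, and their mean values of $\Phi$ differ by at most $\int dz\,G_z\av{\rho_z}$. Apply Eq.~(\ref{eq:BoueDupuis}) to $\hat y$ and take the supremum over $\alpha$. Exchanging $x$ and $\hat x$ then proves the lemma for bounded $w$. In general, truncate $w$, which preserves its Lipschitz constant. The truncation is removed by dominated convergence, because $\sup_z|y_z|$ has all exponential moments.

\subsection{Brownian dynamics}

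Extend the process to negative times by running it in equilibrium with drift $-\nabla U_0$. Every drift $-\nabla U_t$ obeys Eq.~(\ref{eq:confine}), since it is the average of the two drifts $b_t$. In particular, every $\pi_t$ has tails bounded by a Gaussian.

Fix $s<t$. For $z\le t$, define
\begin{equation}
H_z(x)=\av{e^{-W_{\max(s,z),t}}\,\big|\,x_z=x}.
\end{equation}
The lemma gives $|\nabla\ln H_z|\le\ell(z)$, where
\begin{equation}
\ell(z)=CG\int_{\max(s,z)}^tdz'\,e^{-\gamma(z'-z)}\le\sqrt\sigma\,e^{-\gamma\max(0,\,s-z)},
\qquad\int_{-\infty}^tdz\,\ell(z)=\sqrt\sigma\,(t-s).
\label{eq:ell}
\end{equation}
Let $M_z$ be the expectation of $R_{s,t}$ given the path up to time $z$. The function $H$ solves the backward Feynman-Kac equation, so It\^o's formula gives $dM_z=\sqrt2\,M_z\nabla\ln H_z\cdot dB_z$. Thus $\av{M_z^2}$ grows at a relative rate of at most $2\ell(z)^2$. For $z<0$, Jensen's inequality gives
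\begin{equation}
\av{M_z^2}\le\iint dx\,dy\,\pi_0(x)\pi_0(y)\,e^{2\ell(z)|x-y|},
\end{equation}
which tends to one as $z\to-\infty$. Therefore,
\begin{equation}
\av{M_z^2}\le\exp\left[2\int_{-\infty}^zdz'\,\ell(z')^2\right].
\label{eq:second}
\end{equation}
At $z=t$, Eq.~(\ref{eq:ell}) bounds the exponent by $2\sigma(t-s)$, which proves (C1). At $z=t_l$, with $s=t_i$, the exponent is at most $(\sigma/\gamma)e^{-2\gamma(t_i-t_l)}\le\kappa e^{-2(i-l)}$. Convexity gives $e^{\kappa y}-1\le y(e^\kappa-1)$ for $0\le y\le1$. Conditioning on the work record rather than the path can only lower the variance, so (C3) follows.

For (C2), write $\pi_t(\cdot)$ for an equilibrium average. Let $g(x)$ be the average of $e^{W_{0,s}}$ over the reverse process started from $x$ at time $t$, with $W_{0,s}$ given by Eq.~(\ref{eq:work}). Since $e^{-W_{s,t}}=e^{W_{0,s}}e^{-W_{0,t}}$, Crooks' theorem on $[0,t]$ gives
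\begin{equation}
-\partial_t\ln Z_{s,t}=\frac{\av{\omega_te^{-W_{s,t}}}}{Z_{s,t}}=\frac{\pi_t(\omega_tg)}{\pi_t(g)}.
\end{equation}
Setting $s=0$ shows that $\dot F_t=\pi_t(\omega_t)$. Applied to the reverse process, the lemma gives
\begin{equation}
|\nabla\ln g|\le CG\int_0^sdz\,e^{-\gamma(t-z)}\le\sqrt\sigma\,e^{-\gamma(t-s)}.
\end{equation}
Let $P_z$ be the semigroup of Brownian dynamics in the frozen potential $U_t$. Integration by parts gives
\begin{equation}
\pi_t(\omega_tg)-\pi_t(\omega_t)\pi_t(g)=\int_0^\infty dz\,\pi_t(\nabla P_z\omega_t\cdot\nabla g).
\end{equation}
By Eq.~(\ref{eq:contract}), $|\nabla P_z\omega_t|\le CGe^{-\gamma z}$. Combining these bounds,
\begin{equation}
\left|\partial_t\ln Z_{s,t}+\dot F_t\right|\le\sigma e^{-\gamma(t-s)}.
\label{eq:biasrate}
\end{equation}
With $s=t_i$ and $\gamma\ge1/\Delta$, the integral of the right side over segment $j$ is at most $\sigma\Delta(e-1)e^{-(j-i)}\le\kappa e^{-(j-i)}$. This proves (C2). At $s=t$, Eq.~(\ref{eq:biasrate}) gives $\av{\omega_t}-\dot F_t\le\sigma$, which bounds the dissipation and completes the proof of Theorem 2(a).

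\subsection{Uniformly mixing dynamics}

Under the assumptions of Theorem 2(b), $R_{i,j}\le e^{\kappa(j-i)}$ and $\av{R_{i,j}}=1$, which imply (C1). Both $p_i/\pi_i$ and $q_{i|j}/\pi_i$ lie in $[1/K,K]$, and so does the integral in Eq.~(\ref{eq:window}).

The densities $q_{i|j}$ and $q_{i|j-1}$ pass through the same $j-1-i$ reverse kernels, so their total variation distance is at most $e^{1-(j-i)}$. The logarithms of the corresponding integrals then differ by at most $K^2e^{1-(j-i)}$, which proves (C2).

Finally, Eq.~(\ref{eq:window}) shows that $\av{R_{i,j}|x_{t_i}}$ lies in $[0,K^2]$. By the contraction of the forward kernels, $\av{R_{i,j}|x_{t_l}}$ varies over an interval of length at most $K^2e^{-(i-l)}$. This proves (C3).

\section{Lower Bounds}

Both proofs exhibit two systems with different free energies and nearly indistinguishable data, which is the standard two-point method. \cite{Tsybakov2009} Each system consists of independent subsystems. In each segment, the energy is first changed instantaneously. Each subsystem is then independently redrawn from its current equilibrium with probability $1-1/e$, and is otherwise left unchanged. These dynamics obey detailed balance and have a relaxation time of one segment.

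\subsection{Work traces}

Choose $a>0$ so that $\beta=\tanh a$ satisfies
\begin{equation}
\beta\le\frac12,\qquad\frac{1+\beta^2}{(1-\beta)^2}\le e^\kappa.
\end{equation}
In particular, $2\beta\le\kappa$ and $\beta^2\le e^\kappa-1$. For an integer $L\ge1$, take $M=\lfloor J/(L+1)\rfloor$ subsystems and drive them one after another, for $L+1$ segments each. Any remaining segments do no work.

A subsystem has spins $s=(s_1,\dots,s_L)\in\{0,1\}^L$ and a sign $\xi=\pm1$. Its $l$th segment adds the energy $Es_l$, where $E=\kappa+\ln(2L)$. Its last segment adds $a\xi$. The work trace thus reads the variables one at a time.

Let $\mu$ be the distribution on $\{0,1\}$ with $\mu(0)=e^{-\kappa}$, and let $\nu(s_l)\propto\mu(s_l)e^{-Es_l}$. Then $\nu(0)\ge1-1/(2L)$, so $\nu(0)^L\ge1/2$. Give the subsystem the initial equilibrium distribution
\begin{equation}
\frac{1+\xi\psi(s)}{2}\prod_{l=1}^L\mu(s_l).
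\label{eq:initial}
\end{equation}
The first system has $\psi=0$, and we now construct $\psi$ for the second.

After $l\le L$ segments, the equilibrium is Eq.~(\ref{eq:initial}) with the first $l$ factors $\mu$ replaced by $\nu$. The recorded spins are therefore independent with law $\mu$, whatever the redraw times. Let $\ell$ be the last of the first $L$ segments in which a redraw occurs, with $\ell=0$ if there is none. Then $\Pr(\ell\le l)=e^{-(L-l)}$.

Let $\Pi_l$ be the operator that averages the first $l$ spins over $\nu$. Given $\ell$ and the recorded spins, the recorded sign has mean $\Pi_\ell\psi$. Given only the recorded spins, its mean is $T\psi$, where $T=\sum_l\Pr(\ell=l)\,\Pi_l$. Since $\Pi_l\Pi_n=\Pi_{\max(l,n)}$,
\begin{equation}
T(\Pi_l-\Pi_{l+1})=e^{-(L-l)}(\Pi_l-\Pi_{l+1}),\qquad T\Pi_L=\Pi_L.
\end{equation}
Let $\theta(s)$ equal $\eta=e^{-L}/4$ when all spins are zero, and vanish otherwise. Set
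\begin{equation}
\psi=\Pi_L\theta+\sum_{l=0}^{L-1}e^{L-l}(\Pi_l-\Pi_{l+1})\theta.
\end{equation}
Then $T\psi=\theta$. Moreover, $|\psi|\le\eta\sum_{n=0}^Le^n\le1/2$, so Eq.~(\ref{eq:initial}) is a valid distribution.

For each subsystem, the record in the second system thus has density $1+\xi\theta(s)$ relative to the first. The relative entropy is bounded by the $\chi^2$ divergence,
\begin{equation}
\eta^2\mu(0)^L=e^{-(2+\kappa)L}/16.
\label{eq:chi}
\end{equation}
On the other hand, the free energy changes of the subsystem differ by
\begin{equation}
-\ln\left[1-\beta\eta\,\nu(0)^L\right]\ge\beta e^{-L}/8.
\label{eq:gap}
\end{equation}

We next check (C1)--(C3) with $A=1$. In the first system, the work increments are independent. Each spin contributes a factor of at most $\max(\nu/\mu)\le e^\kappa$ to $\av{R^2}$, and each sign contributes $1+\beta^2$. All three conditions follow.

In the second system, a subsystem changes a window average only if the window includes its sign. It then multiplies $\av{e^{-2W}}$ by at most one. It multiplies $\av{e^{-W}}$ by a factor in $[1-\beta\eta,1]$, even after conditioning on the earlier record. The three conditions follow from these bounds:
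\begin{enumerate}
\item Each sign contributes at most $(1+\beta^2)/(1-\beta)^2\le e^\kappa$ to $\av{R^2}$, which gives (C1).
\item The left side of (C2) vanishes unless segment $j$ reads a sign and the window omits a spin of that subsystem. In that case $j-i\le L$, and the left side is at most $2\beta\eta\le\kappa e^{-(j-i)}$.
\item The average $\av{R_{i,j}|\mathcal H_l}$ equals one unless $\mathcal H_l$ contains a spin whose sign is read within the window. This can occur for only one subsystem, and it requires $i-l<L$. The deviation from one is then at most $2\beta\eta\le\beta e^{-(i-l)}$, which gives (C3).
\end{enumerate}

Now let $L$ be the largest integer for which $\lfloor J/(L+1)\rfloor\,\beta e^{-L}>16\epsilon$. For $J\ge J_0(\kappa)$, we have $L\ge1$. Since $e^L<J/(32\epsilon)$ and $\epsilon\ge e^{-J/2}$, we also have $L+2\le\ln(J/\epsilon)\le J$. The maximality of $L$ then gives
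\begin{equation}
e^L\ge\frac{\beta J}{32e\,\epsilon\,(L+2)}.
\label{eq:L}
\end{equation}
By Eq.~(\ref{eq:gap}), the two values of $F_\Lambda$ differ by more than $2\epsilon$. An $\epsilon$-accurate estimator therefore requires the two data distributions to have total variation distance at least $1/2$. By Pinsker's inequality, their relative entropy is then at least $1/2$. Equation (\ref{eq:chi}) gives $N\ge8e^{(2+\kappa)L}/M$. Substituting Eq.~(\ref{eq:L}) and $M\le2J/(L+2)$ proves Eq.~(\ref{eq:lower}).

\subsection{Total work}

Let $n=2p+2$ and $h=\kappa/(4n)$. Use one subsystem per segment. It has a Gaussian coordinate $y$, of mean zero and variance $\kappa/2$, and an independent integer coordinate $s\in\{0,\dots,2n-1\}$. Its segment adds the energy $y+hs$. The work increments are independent, and each has $\av{R^2}\le e^{\kappa/2}e^{2nh}=e^\kappa$. Thus (C1)--(C3) hold with $A=1$ for any initial distribution of $s$.

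In the first system, let $s$ be uniform, with generating polynomial $P(\zeta)=\av{\zeta^s}$. Put $\zeta_0=e^{-h}$. By Hermite interpolation, there is a real polynomial $Q$ of degree at most $2n-1$ such that $Q$ vanishes to order $n$ at $1$, and $Q-P$ vanishes to order $n$ at $\zeta_0$. For a small fixed $\eta>0$, the polynomial $\hat P=P+\eta Q$ has positive coefficients and $\hat P(1)=1$. Use it as the generating polynomial in the second system. Since $\hat P(\zeta_0)=(1+\eta)P(\zeta_0)$, the two values of $F_\Lambda$ differ by $J\ln(1+\eta)$.

Reverse paths sample the final equilibrium. There, $y$ remains Gaussian with variance $\kappa/2$, and $s$ has the generating polynomial $P(\zeta_0\zeta)/P(\zeta_0)$ or $\hat P(\zeta_0\zeta)/\hat P(\zeta_0)$. By the choice of $Q$, the polynomials of the two systems differ, in either direction, by $(\zeta-1)^n$ times a polynomial that does not depend on $J$.

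Pass from one system to the other by replacing one subsystem at a time. The total work contains an independent Gaussian term of variance $J\kappa/2$. Each replacement therefore changes its density by a fixed linear combination of $n$th finite differences of this Gaussian density, convolved with a probability distribution. An $n$th difference with spacing $h$ has $L^1$ norm at most $h^n$ times that of the $n$th derivative, which is $O(J^{-n/2})$.

After all $J$ replacements, the total work distributions differ in total variation by $O(J^{1-n/2})=O(J^{-p})$, in both directions. The two data sets then differ by $O(NJ^{-p})$. Once $J\ln(1+\eta)>2$, a $1$-accurate estimator requires this distance to be at least $1/2$, which proves Theorem 3(b).

\begin{thebibliography}{99}
\bibitem{Jarzynski1997} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{Crooks2000} G. E. Crooks, Phys. Rev. E \textbf{61}, 2361 (2000).
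\bibitem{Jarzynski2006} C. Jarzynski, Phys. Rev. E \textbf{73}, 046105 (2006).
\bibitem{Chatterjee2018} S. Chatterjee and P. Diaconis, Ann. Appl. Probab. \textbf{28}, 1099 (2018).
\bibitem{Hummer2001} G. Hummer, J. Chem. Phys. \textbf{114}, 7330 (2001).
\bibitem{Palassini2011} M. Palassini and F. Ritort, Phys. Rev. Lett. \textbf{107}, 060601 (2011).
\bibitem{Bennett1976} C. H. Bennett, J. Comput. Phys. \textbf{22}, 245 (1976).
\bibitem{Guo2026} W. Guo, M. Tao, and Y. Chen, ICLR (2026), arXiv:2502.04575.
\bibitem{Patel2026} A. R. Patel, T. Campbell, and A. Bouchard-C\^ot\'e, arXiv:2612.40430.
\bibitem{VJ2008} S. Vaikuntanathan and C. Jarzynski, Phys. Rev. Lett. \textbf{100}, 190601 (2008).
\bibitem{VJ2011} S. Vaikuntanathan and C. Jarzynski, J. Chem. Phys. \textbf{134}, 054107 (2011).
\bibitem{Vargas2024} F. Vargas, S. Padhy, D. Blessing, and N. N\"usken, ICLR (2024).
\bibitem{He2025} J. He, Y. Du, F. Vargas, Y. Wang, C. P. Gomes, J. M. Hern\'andez-Lobato, and E. Vanden-Eijnden, NeurIPS (2025), arXiv:2504.11516.
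\bibitem{DelMoral2006} P. Del Moral, A. Doucet, and A. Jasra, J. R. Stat. Soc. B \textbf{68}, 411 (2006).
\bibitem{Syed2024} S. Syed, A. Bouchard-C\^ot\'e, K. Chern, and A. Doucet, arXiv:2408.12057.
\bibitem{Minh2009} D. D. L. Minh, J. Chem. Phys. \textbf{130}, 204102 (2009), arXiv:0901.3369.
\bibitem{MV2011} D. D. L. Minh and S. Vaikuntanathan, J. Chem. Phys. \textbf{134}, 034117 (2011), arXiv:1012.5244.
\bibitem{Doucet2022} A. Doucet, W. Grathwohl, A. G. D. G. Matthews, and H. Strathmann, NeurIPS (2022).
\bibitem{Lee2026} S. Lee and C. Jarzynski, arXiv:2606.30451.
\bibitem{Manikandan2026} S. K. Manikandan and G. Volpe, arXiv:2608.23394.
\bibitem{Hetherington1984} J. H. Hetherington, Phys. Rev. A \textbf{30}, 2713 (1984).
\bibitem{Umrigar1993} C. J. Umrigar, M. P. Nightingale, and K. J. Runge, J. Chem. Phys. \textbf{99}, 2865 (1993).
\bibitem{Hu2023} Y. Hu and S. Wager, Ann. Statist. \textbf{51}, 1561 (2023), arXiv:2110.12343.
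\bibitem{Echeverria2012} I. Echeverria and L. M. Amzel, J. Phys. Chem. B \textbf{116}, 10986 (2012).
\bibitem{Mazonka1999} O. Mazonka and C. Jarzynski, arXiv:cond-mat/9912121.
\bibitem{Lindvall1986} T. Lindvall and L. C. G. Rogers, Ann. Probab. \textbf{14}, 860 (1986).
\bibitem{Eberle2016} A. Eberle, Probab. Theory Relat. Fields \textbf{166}, 851 (2016).
\bibitem{Conforti2023} G. Conforti, Ann. Appl. Probab. \textbf{33}, 4608 (2023), arXiv:2206.04009.
\bibitem{Boue1998} M. Bou\'e and P. Dupuis, Ann. Probab. \textbf{26}, 1641 (1998).
\bibitem{Budhiraja2000} A. Budhiraja and P. Dupuis, Probab. Math. Statist. \textbf{20}, 39 (2000).
\bibitem{Tsybakov2009} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation} (Springer, New York, 2009).
\end{thebibliography}

\end{document}
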